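\documentclass[10pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\op}{^{op}}
\newcommand{\comma}{\!\downarrow\!}
\DeclareMathOperator*{\colim}{colim}
\setlist[enumerate]{label=(\alph*), itemsep=0em, leftmargin=*}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\newenvironment{thm-intro}[1]
  {\renewcommand\thethmintro{#1}\thmintro}
  {\endthmintro}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Plus-construction, change of site,\\ and sheafification in two steps}
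\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $\infty$-topos has a site on which two applications of the plus-construction sheafify all presheaves of spaces.
The number two is optimal.
The change of site is necessary: on a given site any ordinal number of steps may be required, and there is no bound if only sites with finite limits are allowed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The plus-construction replaces the sections of a presheaf by its sections over covering sieves,
\[
F^+(c)=\colim_{R\in J(c)\op}\,[R,F].
\]
For a presheaf of sets, $F^{++}$ is the associated sheaf~\cite[Exp.~II]{SGA4}.
For a presheaf of spaces, Lurie obtains the associated sheaf by a transfinite iteration, and explains why a finite one should not be expected to work \cite[6.2.2.7 and \S6.5.3]{HTT}.
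Anel and Leena Subramaniam showed that this iteration is a small object argument.
Their main theorem \cite[Thm~2.4.8]{ALS} identifies the plus-construction $f^+$ of a map, relative to a pre-modulator $W$, with the operator $k(f)$ of Kelly~\cite{Kelly}.
It concludes that a transfinite iteration of $f\mapsto f^+$ produces the factorization generated by $W$.
The number of steps it provides is a regular cardinal which grows with the size of the maps of $W$.

Better bounds are known under restrictions.
For $n$-truncated presheaves $n+2$ steps are enough \cite[Prop.~3.4.22]{ALS}.
One step is enough on suitable bases of paracompact spaces \cite[Thm~3.5.2]{Lurie03}, and for presheaves of sets on sites of manifolds~\cite{GM}.
One step is also enough if one gives up Grothendieck topologies, and puts into $W$ the inverted maps up to a large size \cite[\S3.4.8]{ALS}.
In another direction, Dheer has recently proved that every $\infty$-topos is the category of sheaves on some site~\cite{Dheer}.
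Every $\infty$-topos is therefore reached by the transfinite iteration attached to an actual topology.

The aim of this paper is to replace ``transfinite'' by the optimal number, for all left-exact localizations and without truncation or hypercompleteness assumptions.
The number is the same as for sets.

\begin{thm-intro}{\ref{thm:main}}[Sheafification in two steps]
Let $L:\cP(C)\to\cE$ be an accessible left-exact localization.
There exist a small site $(D,J)$, containing $C$ as a full subcategory, and an equivalence $\Sh(D,J)\simeq\cE$ with the following properties.
\begin{enumerate}
\item For every presheaf of spaces $F$ on $D$, the sheafification of $F$ is $F^{++}$.
\item For every map $f$ of $\cP(D)$, the map $k^2(f)=f^{++}$ is the right part of the factorization of $f$ generated by the covering sieves.
\item The functor $L$ is the left Kan extension to $D$ followed by $F\mapsto F^{++}$.
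\end{enumerate}
\end{thm-intro}

Call {\em length} of a site the least ordinal $\alpha$ such that the $\alpha$-th iterate $F^{+\alpha}$ is a sheaf for all $F$.
The theorem says that every $\infty$-topos has a site of length at most two.
This cannot be lowered.

\begin{thm-intro}{\ref{thm:optimal}}[Optimality]
There exists an $\infty$-topos all of whose sites have length at least two.
\end{thm-intro}

Our last result shows that the site has to be changed, and that the new one cannot in general have finite limits.

\begin{thm-intro}{\ref{thm:long}}[Arbitrary lengths]
For every ordinal $\alpha$ there exists a topological space $X_\alpha$ such that
\begin{enumerate}
\item the site of open subsets of $X_\alpha$ has length exactly $\alpha+1$, and
\item every site with finite limits whose $\infty$-topos of sheaves is $\Sh(X_\alpha)$ has length at least $\alpha+1$.
\end{enumerate}
\end{thm-intro}

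The difficulty in Theorem~\ref{thm:main} is to turn a lifting which exists locally into a lifting over a whole covering sieve.
The values of a sieve on $s$ are unions of components of the spaces $[n,s]$.
When these spaces are finite, a lifting over them is a finite amount of data, which can be added to the object $n$.
Finite mapping spaces are used for a similar purpose by Dheer \cite[\S3]{Dheer}, whose work is the closest to ours.
We do not use his theorem, and our construction gives another proof of it.
To control the length we must also account for {\em all} covering sieves and for the presheaves created by the change of site.
We first build a site on which the old presheaves are sheafified in one step (Proposition~\ref{prop:block}).
We then stack such sites in a tower.
A presheaf coming from one stage becomes correct on all later stages after one plus-construction, and these stages cover the earlier ones.

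\section{Sites and presentations}

\paragraph{Vocabulary conventions}
From now on {\em category} and {\em topos} mean $\infty$-category and $\infty$-topos, and a {\em site} is a small category with a Grothendieck topology.
We write $\cS$ for the category of spaces, $\Fin\subset\cS$ for that of finite spaces (finite cell complexes), and $[x,y]$ for mapping spaces.
A {\em cover} is an effective epimorphism.
Objects of a small category $C$ are identified with representable objects of the presheaf category $\cP(C)$, so that a sieve on $c$ is a subobject $R\subset c$.
A functor $p:D\to C$ induces adjoint functors $p_!\dashv p^*\dashv p_*$ on presheaves.
If $p$ is a cartesian fibration with fibers $D_c$, then
\begin{equation}\label{eq:fiber}
p_!F(c)=\colim_{d\in D_c\op}F(d).
\end{equation}

\subsection{The plus-construction}\label{sec:plus}

Let $(C,J)$ be a site.
The posets $J(c)\op$ are directed, so the functor $F\mapsto F^+$ is left-exact.
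The map $F\to F^+$ is inverted by sheafification, and it is invertible when $F$ is a sheaf \cite[\S6.2.2]{HTT}.
We put $F^{+0}=F$ and $F^{+(\alpha+1)}=(F^{+\alpha})^+$, and we take colimits at limit ordinals.

Let $W\subset\cP(C)^\to$ be the full subcategory of covering sieves.
We shall use the following facts from \cite[Rem.~2.4.4 and Thm~2.4.8]{ALS}.
For $f:A\to B$, Kelly's operator for $W$ is the projection
\begin{equation}\label{eq:kelly}
k(f)=f^+:\ A^+\times_{B^+}B\longrightarrow B,
\end{equation}
and the map from $A$ to its domain is the colimit of the diagram $W\comma f\to\cP(C)^\to$.
In particular, $F\to F^+$ is a colimit of covering sieves in $\cP(C)^\to$.

\subsection{Presentations and refinements}

We fix a topos $\cE$.
A {\em presentation} of $\cE$ is a small category $C$ with a left-exact functor $L_C:\cP(C)\to\cE$ having a fully faithful right adjoint $\iota_C$.
The maps inverted by $L_C$ are the {\em local equivalences}, the presheaves in the image of $\iota_C$ are {\em local}, and we put $a=\iota_CL_C$.
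A presentation is always equipped with the topology whose covering sieves are the sieves which are local equivalences.
Local presheaves are sheaves, but the converse can fail.

\begin{defi}[Refinement]
Let $C$ be a presentation and $D$ a small category.
A functor $p:D\to C$ is a {\em refinement} if $p^*$ is fully faithful and $L_Cp_!$ is left-exact.
Then $D$ is a presentation, with $L_D=L_Cp_!$ and $\iota_D=p^*\iota_C$.
The refinement is {\em tame} if, for every $H$ in $\cP(C)$ and every subobject $U\subset p^*H$, the map $p_!U\to H$ is a monomorphism.
We say that $D$ is an {\em extension} of $C$ if $C$ is a reflective full subcategory of $D$ whose reflector is a refinement.
\end{defi}

The three notions are stable by composition.
For an extension $i:C\subset D$ with reflector $p$, we have $p^*=i_!$.
This functor preserves limits, colimits and representables, and it commutes with $L$ and $a$.
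We shall often use it to view $\cP(C)$ as a full subcategory of $\cP(D)$.
It sends the sieve generated by a family of arrows to the sieve generated by the same family, and one is covering if and only if the other is.

\begin{lemma}\label{lem:chain}
Let $(C_\xi)_{\xi<\theta}$ be a chain of presentations indexed by a limit ordinal, each an extension of the previous ones.
Then the union $C$ is an extension of every $C_\xi$.
It is tame if all the extensions in the chain are.
\end{lemma}
\begin{proof}
The inclusion $i_\xi:C_\xi\subset C$ has a left adjoint $p_\xi$, because the reflection of an object can be computed in any stage containing it.
Every presheaf $F$ on $C$ is the filtered colimit of the $i_{\eta!}i_\eta^*F$, since this diagram is eventually constant at each object.
Hence
\[
p_{\xi!}F=\colim_{\eta\geq\xi}\,(p_\xi i_\eta)_!\,i_\eta^*F
\qquad\text{and}\qquad
L_{C_\xi}p_{\xi!}F=\colim_{\eta\geq \xi}L_{C_\eta}i_\eta^*F.
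\]
The second functor is left-exact and independent of $\xi$.
The first formula gives tameness, since monomorphisms are stable by filtered colimits.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $p:D\to C$ be a tame extension and $c$ an object of $C$.
Then $(p^*F)^+(c)\simeq F^+(c)$, naturally in $F\in\cP(C)$.
\end{lemma}
\begin{proof}
By tameness, $p_!$ sends the covering sieves of $c$ in $D$ to covering sieves of $c$ in $C$.
This monotone map is surjective because $p_!p^*=1$.
A surjective monotone map of directed posets is cofinal, and $[R,p^*F]=[p_!R,F]$.
\end{proof}

\subsection{Dense subcategories}

Let $j:D'\subset D$ be a full subcategory of a small category, and $\Lambda$ a cocontinuous functor defined on $\cP(D)$.
We say that $D'$ is {\em dense for $\Lambda$} if $\Lambda$ inverts the counit $j_!j^*d\to d$ for every $d$ in $D$.
It then inverts the counit at every presheaf.
Since $j^*j_*=1$, we get
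\begin{equation}\label{eq:dense}
\Lambda j_!j^*\simeq\Lambda
\qquad\text{and}\qquad
\Lambda j_!\simeq\Lambda j_*.
\end{equation}
In particular, $\Lambda j_!$ is left-exact if $\Lambda$ is.
We shall need the following version of the usual resolution argument for Reedy diagrams.

\begin{lemma}\label{lem:contractible}
Let $\cB$ be a small category with a terminal object and $\cB'$ a full subcategory.
Suppose that every object $b$ of $\cB$ receives a map $b'\to b$, with $b'$ in $\cB'$, all of whose base changes exist in $\cB$.
Then $\cB'$ is weakly contractible.
\end{lemma}
\begin{proof}
We first show that every diagram $\phi:I\to\cB$ indexed by a finite poset receives a map from a diagram with values in $\cB'$.
Go through the elements $i$ of $I$, the larger ones first.
At the step $i$, choose $b'\to\phi(i)$ as in the statement, and replace $\phi(h)$ by $\phi(h)\times_{\phi(i)}b'$ for all $h\leq i$.
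The result is a diagram over $\phi$: it is the base change to $\phi$ of the right Kan extension of $b'\to\phi(i)$ along $\{i\}\subset I$.
Its value at $i$ is $b'$, and the values treated earlier are unchanged.

Now let $\psi:I\to\cB'$ be a diagram.
Extend it to $I^\triangleright\to\cB$ by the terminal object and apply the above.
We obtain $\phi':I^\triangleright\to\cB'$ and a map $\phi'|_I\to\psi$, so $\psi$ is null-homotopic on classifying spaces.
By simplicial approximation, every map from a sphere to the classifying space of $\cB'$ is represented by such a $\psi$.
Finally, $\cB'$ is not empty.
\end{proof}

\subsection{Size}\label{sec:size}

Let $\lambda$ be an uncountable regular cardinal and $\mu$ an infinite cardinal with $\mu^\lambda=\mu$.
A space or a category has {\em size $\leq\mu$} if it has a model with at most $\mu$ simplices, and a presheaf has size $\leq\mu$ if its values do.
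Spaces of size $\leq\mu$ are stable by $\lambda$-small limits and by colimits of size $\leq\mu$.
On a category of size $\leq\mu$, a $\lambda$-compact presheaf is built by attaching fewer than $\lambda$ cells.
So there are at most $\mu$ such presheaves, and each has at most $\mu$ homotopy classes of maps to a given presheaf of size $\leq\mu$.

We say that a presentation $C$ is {\em $(\lambda,\mu)$-small} if $\iota_C$ preserves $\lambda$-filtered colimits and $C$ has size $\leq\mu$.
Every presentation is $(\lambda,\mu)$-small for some $\lambda$ and $\mu$ as above.
The first condition is inherited by refinements, and it implies that $L_C$ preserves $\lambda$-compact objects.

\begin{lemma}\label{lem:size}
Let $C$ be a presentation such that $\iota_C$ preserves $\lambda$-filtered colimits.
\begin{enumerate}
\item If $L_CG$ is $\lambda$-compact, there is a local equivalence $G'\to G$ with $G'$ $\lambda$-compact.
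\item Every covering sieve contains a covering sieve generated by fewer than $\lambda$ arrows.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $G$ as the colimit of $\lambda$-compact presheaves $G_i$ over a $\lambda$-directed poset.
Put $E=L_CG$ and $E_i=L_CG_i$.
Some map $E_{i_0}\to E$ has a section.
Given $i_n\geq i_0$, the identity of $E_{i_n}$ and the composite $E_{i_n}\to E\to E_{i_0}\to E_{i_n}$ become homotopic in $E$, hence in some $E_{i_{n+1}}$.
The sequence $(E_{i_n})$ is then interleaved with the constant sequence $E$, so $\colim_nE_{i_n}\to E$ is invertible.
We take $G'=\colim_nG_{i_n}$, which is $\lambda$-compact because $\lambda$ is uncountable.

\smallskip\noindent
(b) Apply (a) to the sieve $R$ and take the image of $G'\to R$.
It is covering since $L_C$ preserves images, and $G'$ is covered by fewer than $\lambda$ representables.
\end{proof}

\section{Sheafification in two steps}

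\subsection{Scaffolds}

We start with a relative version of the object classifier.
For a presentation $N$ and a presheaf $G:N\op\to\cS$, let $N[G]$ be the opposite of the comma category $\Fin\comma G$.
Its objects $(n,K)$ consist of an object $n$ of $N$, a finite space $K$ and a map $K\to G(n)$.
A map $(m,K')\to(n,K)$ consists of maps $m\to n$ and $K\to K'$ and a homotopy between the two maps $K\to G(m)$.

The projection $p:N[G]\to N$ is a cartesian fibration, with fully faithful right adjoint $n\mapsto(n,\emptyset)$.
The categories $\Fin\comma G(n)$ are filtered, so $p_!$ is left-exact by \eqref{eq:fiber}.
Thus $N[G]$ is an extension of $N$.
It carries a tautological presheaf $T(n,K)=K$, with a map $T\to G$.
This map is a local equivalence, since $p_!T=G$.
By the description of the maps of $N[G]$, we have in $\cP(N[G])$
\begin{equation}\label{eq:rep}
(n,K)=n\times_{G^K}T^K.
\end{equation}
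Consequently, if a fiber product $n\times_bm$ exists in $N$, then
\begin{equation}\label{eq:product}
(n,K)\times_b(m,K')=(n\times_bm,\ K\sqcup K').
\end{equation}

\begin{defi}[Scaffold]
A {\em scaffold} over a presentation $C$ is an extension $\pi:N\to C$ with a set of objects $s$ of $N$, called {\em sorts}, each equipped with a map $s\to\partial s$ in $N$.
We require the following.
\begin{enumerate}[label=(S\arabic*)]
\item The space $[n,s]$ is finite for every object $n$ and every sort $s$.
\item For every object $n$ and every map $m\to\pi n$ in $N$, the fiber product $n\times_{\pi n}m$ exists and $\pi$ inverts its projection to $m$.
For every sort $s$, the map $[n,s]\sqcup[m,s]\to[n\times_{\pi n}m,s]$ is invertible.
\item For every sort $s$ and every map $m\to\partial s$, the fiber product $s\times_{\partial s}m$ exists and $\pi$ inverts its projection to $m$.
For every sort $s'$, the map $[m,s']\to[s\times_{\partial s}m,s']$ is a monomorphism.
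\end{enumerate}
\end{defi}

Taking $n=m=c$ in (S2) shows that $[c,s]$ is empty for $c$ in $C$.
Taking $m=c$ then shows that $\pi$ is a cartesian fibration, with cartesian maps $n\times_{\pi n}c\to n$, and that
\begin{equation}\label{eq:frozen}
[n,s]\simeq[n\times_{\pi n}c,\,s].
\end{equation}
So an object can be restricted along a map of $C$ without acquiring new maps to the sorts.

The category $C$ itself, with no sorts, is a scaffold.
Consider a chain of scaffolds, each an extension of the previous ones and containing their sorts.
Its union is a scaffold, by Lemma~\ref{lem:chain} and because the inclusions, being right adjoints, preserve fiber products.

\begin{lemma}[Adding a sort]\label{lem:sort}
Let $N$ be a scaffold and $b$ an object of $N$.
Then $N[b]$ is a scaffold whose sorts are those of $N$ and one new sort $s$ with $\partial s=b$.
\end{lemma}
\begin{proof}
Let $s=(b,1)$, where the point $1\to[b,b]$ is the identity, with its map to $b=(b,\emptyset)$.
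By \eqref{eq:rep} we have $s=T$, that is, $[(n,K),s]=K$.
For an old sort $s'$ we have $[(n,K),s']=[n,s']$.
This gives (S1).
All the fiber products in (S2) and (S3) are given by \eqref{eq:product}, and the two formulas for maps to the sorts give the remaining conditions.
\end{proof}

\subsection{Adding a covering sieve}

A {\em problem} in a scaffold $N$ over $C$ consists of a sort $s$, a covering sieve $R\subset s$, a local equivalence $Y\to Z$ {\em in $\cP(C)$}, and a map $R\to Z$ in $\cP(N)$.
A {\em solution} is a covering sieve $R'\subset R$ with a lift of $R'\to Z$ to $Y$.
Problems and solutions persist in any extension which is a scaffold containing the sort $s$.

\begin{lemma}\label{lem:solve}
Every problem in $N$ has a solution in an extension $N'$ of $N$ which is a scaffold with the same sorts.
\end{lemma}
\begin{proof}
Put $B=R\times_ZY$.
In $\cP(N[B])$ we have local equivalences $T\to B\to R\to s$.
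Let $j:N'\subset N[B]$ be the full subcategory of those $(n,K)$ for which $K\to[n,s]$ is a monomorphism.
It contains $N$ as a reflective subcategory.
The main point is that $N'$ is dense for $\Lambda=L_{N[B]}$.

Fix $(n,K)$ in $N[B]$ and let $S\subset R(n)$ be the image of $K$.
It is a union of components of $[n,s]$, hence a finite space.
The maps $K\to B(n)$ and $S\to R(n)$ define a map from $n$ to $M=B^K\times_{R^K}R^S$.
We put
\[
Q=n\times_MT^S.
\]
By \eqref{eq:rep} we have $(n,K)=n\times_M(T^K\times_{R^K}R^S)$.
So there is a map $Q\to(n,K)$ which is a base change of
\[
T^S\longrightarrow T^K\times_{R^K}R^S.
\]
This map is a local equivalence, because $T\to R$ is one and $K$ and $S$ are finite.
It is also inverted by $j^*$, because $j^*T\to j^*R$ is a monomorphism and $K\to S$ is a cover.
To prove density it remains to see that $Q$ is a colimit of objects of $N'$, for then $Q\simeq j_!j^*Q\simeq j_!j^*(n,K)$.

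The map $B^S\to M$ is a base change of $Y^S\to Y^K\times_{Z^K}Z^S$, which lies in $\cP(C)$.
Every map from $n$ to an object of $\cP(C)$ factors through $\pi n$.
Hence $n\times_MB^S=n\times_{\pi n}H$ for some map $H\to\pi n$ in $\cP(C)$.
Write $H=\colim c_i$ with $c_i$ in $C$, and put $n_i=n\times_{\pi n}c_i$, which is in $N$ by (S2).
By universality of colimits and \eqref{eq:rep},
\[
Q=(n\times_MB^S)\times_{B^S}T^S=\colim_i\ n_i\times_{B^S}T^S=\colim_i\ (n_i,S).
\]
The map $S\to[n_i,s]$ is the composite $S\subset[n,s]\to[n_i,s]$, so it is a monomorphism by \eqref{eq:frozen}.
Thus $(n_i,S)$ is in $N'$, and $N'$ is dense.

By \eqref{eq:dense}, $N'$ is an extension of $N$ and $j^*$ preserves local equivalences.
Axiom (S1) is clear.
The conditions on sorts in (S2) and (S3) for $N$ show that the required fiber products \eqref{eq:product} stay in $N'$, so $N'$ is a scaffold.
Finally, $R'=j^*T$ is a covering sieve contained in $R$, and $T\to B\to Y$ gives the lift.
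\end{proof}

\subsection{One step for the old presheaves}

\begin{lemma}[Saturation]\label{lem:saturated}
Over a $(\lambda,\mu)$-small presentation $C$ there exists a scaffold $N$ of size $\leq\mu$ in which every object is of the form $\partial s$ and every problem has a solution.
\end{lemma}
\begin{proof}
Call a problem {\em small} if $R$ is generated by fewer than $\lambda$ arrows, $R\to Z$ is the unit $R\to\pi_!R$, and $Y$ is $\lambda$-compact.
It is enough to solve small problems.
Indeed, given any problem, we shrink $R$ by Lemma~\ref{lem:size}(b) and pull back $Y$ along $\pi_!R\to Z$.
Then $L_CY\simeq L_Ns$ is $\lambda$-compact, and Lemma~\ref{lem:size}(a) lets us replace $Y$ by a $\lambda$-compact presheaf.

By \ref{sec:size}, a scaffold of size $\leq\mu$ has at most $\mu$ objects and $\mu$ small problems, up to isomorphism.
Well-order them and apply Lemma~\ref{lem:sort} or Lemma~\ref{lem:solve} to each in turn, taking unions at limit stages.
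The presheaves $b$ and $B$ which are used have size $\leq\mu$, so the resulting scaffold has size $\leq\mu$.
Starting from $C$, repeat this procedure $\lambda$ times and let $N$ be the union.
Every object of $N$ appears at some stage.
Since $\lambda$ is regular, the generators of the sieve of a small problem also appear at some stage, and the problem comes from that stage.
Both are dealt with at the next one.
\end{proof}

\begin{prop}\label{prop:block}
Every $(\lambda,\mu)$-small presentation $C$ has a tame refinement $q:C'\to C$, with $C'$ of size $\leq\mu$, such that the functor $F\mapsto(q^*F)^+$ inverts all local equivalences of $\cP(C)$.
\end{prop}
\begin{proof}
Let $N$ be as in Lemma~\ref{lem:saturated}, let $j:C'\subset N$ be the full subcategory of sorts, and put $q=\pi j$.

\smallskip\noindent
{\em The subcategory $C'$ is dense for $\pi_!$.}
For $n$ in $N$ we must show that
\[
\colim_{s\in C'\downarrow n}\pi s\longrightarrow\pi n
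\]
is invertible in $\cP(C)$.
Fix a map $x:c\to\pi n$ in $C$.
Let $\cB$ be the category of pairs formed by a map $m\to n$ in $N$ and a lift $c\to\pi m$ of $x$.
It has a terminal object.
The fiber over $x$ of the map above is the classifying space of the full subcategory $\cB'$ where $m$ is a sort.
Given an object of $\cB$, choose a sort $s$ with $\partial s=m$.
By (S3), all the base changes of $s\to m$ exist and are inverted by $\pi$.
Hence $s\to m$ lifts to a map of $\cB$, with domain in $\cB'$, all of whose base changes exist.
By Lemma~\ref{lem:contractible} the fiber is contractible.

\smallskip\noindent
{\em The functor $q$ is a refinement.}
By \eqref{eq:dense} we have $q_!j^*=\pi_!$.
Thus, for $G$ in $\cP(N)$ and $F$ in $\cP(C)$, restriction gives an isomorphism
\begin{equation}\label{eq:restrict}
[G,\pi^*F]\simeq[j^*G,q^*F].
\end{equation}
Taking $G$ in the image of $\pi^*$ shows that $q^*$ is fully faithful.
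The functor $L_Cq_!=L_Nj_*$ is left-exact, and $L_{C'}j^*=L_N$.
Note also that every subobject $U\subset j^*G$ is the restriction of a subobject of $G$, namely $G\times_{j_*j^*G}j_*U$.

\smallskip\noindent
{\em It is tame.}
By the last remark and $q_!j^*=\pi_!$, it is enough to show that $\pi$ is tame.
Let $U\subset\pi^*H$ and $h\in H(c)$.
By \eqref{eq:fiber}, the fiber of $\pi_!U(c)\to H(c)$ over $h$ is the classifying space of the full subcategory of $N_c$ spanned by the $n$ with $h\in U(n)$.
By (S2) this category has binary products $n\times_cm$.
It is therefore empty or weakly contractible.

\smallskip\noindent
{\em One step suffices.}
Let $s$ be a sort.
The functor $j^*$ maps the covering sieves of $s$ in $N$ onto those in $C'$.
By cofinality and \eqref{eq:restrict},
\[
\Phi(F):=(q^*F)^+(s)=\colim_R\ [R,\pi^*F],
\]
where $R$ runs over the covering sieves of $s$ in $N$.
Since every problem has a solution, $\Phi$ sends every local equivalence $f$ to a cover of spaces.
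But $\Phi$ is left-exact and the diagonal of a local equivalence is a local equivalence.
So all the iterated diagonals of $\Phi(f)$ are covers, and $\Phi(f)$ is invertible by Whitehead's theorem.
\end{proof}

\subsection{The tower}

\begin{lemma}\label{lem:cylinder}
Every $(\lambda,\mu)$-small presentation $C$ has a $(\lambda,\mu)$-small tame extension $p:\widetilde C\to C$ such that
\begin{enumerate}
\item for $d$ in $\widetilde C\setminus C$, the functor $F\mapsto(p^*F)^+(d)$ inverts the local equivalences of $\cP(C)$, and
\item there is a subterminal presheaf $U$ on $\widetilde C$, empty on $C$, such that $U\to1$ is a local equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\widetilde C$ be the cylinder of the functor $q$ of Proposition~\ref{prop:block}, that is, the cocartesian fibration over $\{0<1\}$ which it classifies.
It is the union of the full subcategories $j:C'\subset\widetilde C$ and $C$, with $[d,c]=[qd,c]$ and $[c,d]=\emptyset$ for $d$ in $C'$ and $c$ in $C$.
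The subcategory $C$ is reflective, and its reflector satisfies $pj=q$.
For $c$ in $C$ we have $p_!j_!j^*c=q_!q^*c=c$, so $C'$ is dense for $p_!$ and $p_!=q_!j^*$.
Hence $p$ is a tame refinement because $q$ is.

An object $d$ of $C'$ has the same sieves and the same covering sieves in $C'$ and in $\widetilde C$.
So $(p^*F)^+(d)=(q^*F)^+(d)$, which proves (a).
For (b), take $U=j_!1$.
It is the point on $C'$ and empty on $C$, and $p_!U=q_!q^*1=1$.
\end{proof}

\begin{thm}[Sheafification in two steps]\label{thm:main}
Every presentation $C$ of a topos $\cE$ has an extension $i:C\subset D$ on which the sheaves are exactly the local presheaves, so that $\Sh(D)\simeq\cE$, and such that
\begin{enumerate}
\item for every $F$ in $\cP(D)$, the map $F\to F^{++}$ is the sheafification of $F$,
\item for every map $f$ of $\cP(D)$, the map $k^2(f)=f^{++}$ is the right part of the factorization of $f$ generated by the covering sieves, and
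\item $L_CF=(i_!F)^{++}$ for every $F$ in $\cP(C)$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $\lambda$ and $\mu$ such that $C$ is $(\lambda,\mu)$-small, and let $\kappa$ be the successor cardinal of $\mu$.
Put $D_0=C$ and $D_{\beta+1}=\widetilde{D_\beta}$, take unions at limit ordinals, and let $D=D_\kappa$.
By Lemma~\ref{lem:chain}, each stage is a tame extension of the previous ones, and $D_\beta$ is $(\lambda,\mu)$-small for $\beta<\kappa$.
Let $p_\beta:D\to D_\beta$ be the reflector.
We are going to show that $F^{++}$ is local for every $F$ in $\cP(D)$.

Suppose first that $F=p_\beta^*G$ with $\beta<\kappa$.
Then $F\to aF$ is the image by $p_\beta^*$ of the local equivalence $G\to aG$.
An object $d$ outside $D_\beta$ lies in $D_{\gamma+1}\setminus D_\gamma$ for some $\gamma\geq\beta$.
By Lemma~\ref{lem:tame}, the map
\[
F^+(d)\longrightarrow(aF)^+(d)
\]
can be computed in $D_{\gamma+1}$, where it is invertible by Lemma~\ref{lem:cylinder}(a).
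Now let $U$ be the subterminal presheaf on $D_{\beta+1}$ given by Lemma~\ref{lem:cylinder}(b).
Every covering sieve $R$ in $D$ contains the covering sieve $R\times p_{\beta+1}^*U$, which is a colimit of objects outside $D_\beta$.
Hence the plus-construction inverts any map which is invertible outside $D_\beta$.
This proves that $F^{++}\simeq(aF)^{++}=aF$.

An arbitrary $F$ is the $\kappa$-filtered colimit of the presheaves $p_\beta^*(F|_{D_\beta})$.
Local presheaves are stable by $\kappa$-filtered colimits, since $\kappa\geq\lambda$.
So it is enough to see that the plus-construction preserves these colimits.
By Lemma~\ref{lem:size}(b), it can be computed using only sieves generated by fewer than $\lambda$ arrows.
Such a sieve comes from some $\cP(D_\beta)$ with $\beta<\kappa$, where it is a colimit of representables of size $\leq\mu$.
It is therefore $\kappa$-compact in $\cP(D)$, as required.

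Thus $F^{++}$ is always local.
A sheaf satisfies $F=F^{++}$, so the sheaves are the local presheaves.
This proves (a), and (c) follows from $L_Di_!=L_C$.
Finally, let $f:A\to B$ be a map.
By \eqref{eq:kelly} and left-exactness, $k^2(f)$ is the projection $A^{++}\times_{B^{++}}B\to B$.
It is a base change of a map of sheaves, hence right orthogonal to the covering sieves.
The map from $A$ to its domain is a composite of two colimits of covering sieves, hence in the left class.
This proves (b).
\end{proof}

\section{Lower bounds}

\subsection{Example: a topos which needs two steps}

Let $G_0\supset G_1\supset\cdots$ be countable $\mathbb F_2$-vector spaces such that every quotient $G_n/G_{n+1}$ is infinite.
The pointed spaces $Z_n=K(G_n,2)$ form a tower.
For $m\geq n$, the fiber $Z_{m,n}$ of $Z_m\to Z_n$ is the connected space $B(G_n/G_m)$.
We define
\[
\cG=\lim_n\ \cS\comma Z_n,
\]
where the limit is taken in topoi and geometric morphisms.

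Let $P_n\in\cG$ be the inverse image of the base point $1\to Z_n$.
For $m\geq n$ it is also the inverse image of $Z_{m,n}\to Z_m$, and the base point of $Z_{m,n}$ induces a cover $P_m\to P_n$.
The base points define a point of $\cG$, with inverse image $\omega:\cG\to\cS$.
This functor sends the tower $(P_n)$ to the tower $(\Omega Z_n)=(BG_n)$.
Finally, the graph $Z_{m,0}\to Z_m\times Z_{m,0}$ induces a map $\theta_m$ from $P_0$ to the constant object $B(G_0/G_m)$.
On fundamental groups, $\omega\theta_m$ is the quotient $G_0\to G_0/G_m$.

\begin{lemma}\label{lem:G}
Let $E$ be an object of $\cG$.
\begin{enumerate}
\item If $E$ is not initial, then for every map $E\to P_n$ there is a map $P_m\to E$ over $P_n$, for some $m\geq n$.
\item If $E$ is not initial, a map $E\to P_0$ lifts to only finitely many $P_n$.
\item A subobject $U\subset E$ with $\omega U=\omega E$ is equal to $E$.
\item Every component $z$ of $\omega E$ is of the form $\omega E_z$ for a subobject $E_z\subset E$.
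\end{enumerate}
\end{lemma}
\begin{proof}
The limit of a tower of topoi is the limit of the underlying categories along the direct images \cite[6.3.3.1]{HTT}.
Since the $Z_n$ are connected, the functors $[P_n,-]$ are jointly conservative on $\cG$.
Slicing is compatible with base change \cite[6.3.5.8]{HTT}, so $\cG\comma P_n=\lim_m\cS\comma Z_{m,n}$.
For the same reason, the functors corepresented by the objects $P_m\to P_n$ are jointly conservative on $\cG\comma P_n$.
Applied to $\emptyset\to E$, this gives (a).

For (b), choose $P_m\to E$ over $P_0$.
A lift to $P_n$ gives a map $BG_m\to BG_n$ over $BG_0$, which forces $n\leq m$.
For (c), the pullback of $U$ along any map $P_n\to E$ is not initial.
By (a) a cover $P_m\to P_n$ factors through it, so it is the whole of $P_n$.
Hence $U=E$ by conservativity.
For (d), conservativity shows that the maps $P_n\to E$ jointly cover $E$, so one of them meets $z$.
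Since $\omega P_n$ is connected, we can take its image as $E_z$.
\end{proof}

\begin{thm}[Optimality]\label{thm:optimal}
Every site whose topos of sheaves is $\cG$ has length at least two.
\end{thm}
\begin{proof}
Let $D$ be such a site, with sheafification $L:\cP(D)\to\cG$, and suppose that $F^+$ is the sheafification of $F$ for every $F$.

Since $P_0$ is a colimit of objects $Lc$, there is a map $Lc\to P_0$ with $Lc$ not initial.
Choose $P_m\to Lc$ over $P_0$, and let $z$ be the component of $\omega Lc$ which it meets.
Put $V=G_0/G_{m+1}$ and let $\theta:Lc\to P_0\to BV$ be the composite with $\theta_{m+1}$.
The image of $\pi_1(z)\to V$ contains $G_m/G_{m+1}$, so it is infinite.
Write $V$ as an increasing union of finite subgroups $V_n$, and put $V_\infty=V$.

By our assumption, $\theta$ is represented by a map $t:R\to BV$ from a covering sieve of $c$ to the constant presheaf.
For $x:d\to c$ in $R$, let $I(x)$ be the image of $\pi_1(R(d),x)\to V$.
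This subgroup can only grow when $x$ is restricted.
We say that $x$ {\em meets} a component of $\omega Lc$ if the image of $\omega Ld$ does.
Put $S_0=R$.
For $n\geq1$, let $S_n$ consist of the arrows $x:d\to c$ of $R$ such that
\begin{itemize}[itemsep=0em]
\item either $x$ does not meet $z$,
\item or $I(x)\not\subset V_n$ and the map $Ld\to P_0$ lifts to $P_n$.
\end{itemize}
These form a decreasing sequence of sieves.

We claim that $S_n$ is covering.
By Lemma~\ref{lem:G}(c), it suffices that every component of $\omega Lc$ be met by an arrow of $S_n$.
For a component $z'\neq z$, the subobject $E_{z'}\subset Lc$ of Lemma~\ref{lem:G}(d) is covered by the arrows of $R$ which factor through it.
None of these meets $z$, and one of them meets $z'$.
To treat $z$, recall that $\omega L$ is cocontinuous and left-exact.
So $\omega LR$ is the filtered colimit of the spaces $R(d)$, indexed by the pairs $(d,\xi\in\omega Ld)$.
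A loop in $z$ whose class is outside $V_n$ comes from some $R(d)$.
This gives an arrow $x$ of $R$ which meets $z$ and has $I(x)\not\subset V_n$.
Since $P_n\to P_0$ is a cover, the map $Ld\to P_0$ lifts to $P_n$ on each arrow of some covering sieve of $d$.
One of the corresponding restrictions of $x$ still meets $z$, and the claim follows.

For $x$ in $R$, let $\nu(x)=\sup\{n\mid x\in S_n\}\leq\infty$.
This number can only grow when $x$ is restricted.
The functor $x\mapsto BV_{\nu(x)}$ on $(D\comma R)\op$ therefore defines a presheaf $A$ over $R$, with a map $A\to R\times BV$.
This map is the colimit of the maps $A_n\to R\times BV_n$, where $A_n$ is defined in the same way from $\min(\nu,n)$.
The $n$-th map is invertible over the covering sieve $S_n$.
So $L$ inverts all of them, and it inverts $A\to R\times BV$.
By our assumption, $A^+(c)\to(R\times BV)^+(c)$ is invertible.
Hence $(1,t):R\to R\times BV$ lifts to $A$ on a covering sieve $R'\subset R$.
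For $x$ in $R'(d)$, the restriction of $t$ to the component of $x$ then factors through $BV_{\nu(x)}$, so that
\[
I(x)\subset V_{\nu(x)}.
\]

Choose an arrow $x:d\to c$ of the covering sieve $R'\cap S_1$ which meets $z$.
Then $Ld$ is not initial, and $1\leq\nu(x)<\infty$ by Lemma~\ref{lem:G}(b).
Since $x$ is in $S_{\nu(x)}$, we have $I(x)\not\subset V_{\nu(x)}$.
This is a contradiction.
\end{proof}

\subsection{Example: spaces of arbitrary length}

We define posets $X_\alpha$ by induction.
The poset $X_0$ is empty, and $X_{\alpha+1}$ is obtained by adding two incomparable elements $u,v$ above all of $X_\alpha$.
For a limit ordinal $\alpha$ we put $X_\alpha=\coprod_{\beta<\alpha}X_\beta$.
We give $X_\alpha$ the topology whose open subsets are the downward closed ones, and we write $O_\alpha$ for the site of open subsets.
For finite $n$, the space $X_n$ is McCord's finite model of the sphere $S^{n-1}$~\cite{McCord}.

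We call {\em principal} the open subsets $U_x=\{y\mid y\leq x\}$.
Every open subset has a smallest covering sieve, generated by the principal ones which it contains.
In particular,
\begin{equation}\label{eq:alex}
F^+(\emptyset)=1,\qquad F^+(U_x)=F(U_x),\qquad F^+(X_{\alpha+1})=F(U_u)\times_{F(X_\alpha)}F(U_v).
\end{equation}
The plus-construction commutes with restriction to an open subset.

\begin{lemma}\label{lem:upper}
If a map $F\to G$ in $\cP(O_\alpha)$ is invertible on the principal open subsets, then $F^{+(\alpha+1)}\to G^{+(\alpha+1)}$ is invertible.
\end{lemma}
\begin{proof}
We use induction on $\alpha$.
The zero and successor cases follow from \eqref{eq:alex}.
If $\alpha$ is a limit, $F^{+\alpha}\to G^{+\alpha}$ is invertible on all open subsets of the summands $X_\beta$.
The smallest covering sieves consist of such subsets, so one more step suffices.
\end{proof}

The plus-construction is defined for presheaves of spectra by the same formula.
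Its iterates commute with $\Sigma$ and $\Omega^\infty$.

\begin{lemma}\label{lem:lower}
There are a presheaf of spectra $F_\alpha$ on $O_\alpha$, vanishing on the principal open subsets, and a class $e_\alpha\in\pi_0F_\alpha(X_\alpha)$ whose image in $\pi_0F_\alpha^{+\alpha}(X_\alpha)$ is not zero.
\end{lemma}
\begin{proof}
We take $F_0(\emptyset)=H\mathbb Z$ and $e_0=1$.
Let $F_{\alpha+1}$ be $\Sigma F_\alpha$ on $O_\alpha$, zero on $U_u$ and $U_v$, and the fiber product $\Omega\Sigma F_\alpha(X_\alpha)=F_\alpha(X_\alpha)$ on $X_{\alpha+1}$.
Put $e_{\alpha+1}=e_\alpha$.
By \eqref{eq:alex} and the naturality of $F\to F^+$, the map $F_{\alpha+1}\to F_{\alpha+1}^{+(\alpha+1)}$ evaluated at $X_{\alpha+1}$ is $F_\alpha(X_\alpha)\to F_\alpha^{+\alpha}(X_\alpha)$.
So $e_{\alpha+1}$ has a non-zero image.

For a limit ordinal $\alpha$, put $F_\alpha(U)=\prod_{\beta<\alpha}F_\beta^+(U\cap X_\beta)$, and let $e_\alpha$ be the family of the images of the $e_\beta$.
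Since $F_\beta^+(\emptyset)=0$, the restriction of $F_\alpha$ to the summand $X_\beta$ is $F_\beta^+$.
If $e_\alpha$ vanished at the stage $\alpha$, it would vanish at some stage $\gamma<\alpha$.
Restricting to the summand of index $\beta=1+\gamma$, we would find that $e_\beta$ vanishes in $F_\beta^{+\beta}(X_\beta)$.
\end{proof}

\begin{thm}[Arbitrary lengths]\label{thm:long}
Let $\alpha$ be an ordinal.
\begin{enumerate}
\item The site $O_\alpha$ has length $\alpha+1$.
\item Every site with finite limits whose topos of sheaves is $\Sh(X_\alpha)$ has length at least $\alpha+1$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Every presheaf $G$ maps to the sheaf $U\mapsto\lim_{x\in U}G(U_x)$, and this map is invertible on the principal open subsets.
By Lemma~\ref{lem:upper} the length is at most $\alpha+1$.
Now put $F=\Omega^\infty F_\alpha$.
Its sheafification is terminal by Lemma~\ref{lem:upper}.
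By Lemma~\ref{lem:lower}, the two global sections $0$ and $e_\alpha$ of $F$ are not homotopic in $F^{+\alpha}$.
So $F^{+\alpha}$ is not a sheaf.

\smallskip\noindent
(b) Let $C$ be such a site and write $O=O_\alpha$.
Let $M:\cP(C)\to\cP(O)$ be the cocontinuous extension of $c\mapsto\iota_OL_Cc$.
It is left-exact because $C$ has finite limits \cite[6.1.5.2]{HTT}, and $L_OM=L_C$.
So $M$ sends covering sieves to monomorphisms which are local equivalences.

We claim that, for every map $MG\to H$, the composite $MG\to H\to H^+$ extends along $MG\to M(G^+)$.
By \ref{sec:plus}, the latter map is a colimit of monomorphic local equivalences $A_i\to B_i$.
Every section of $B_i$ lies in $A_i$ on a covering sieve, so $B_i\to B_i^+$ factors through the subobject $A_i^+$.
This factorization is unique, hence natural in $i$ and compatible with $A_i\to A_i^+$.
The colimit of the maps $B_i\to A_i^+\to H^+$ is the required extension.
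By transfinite induction, $MG\to H\to H^{+\alpha}$ extends along $MG\to M(G^{+\alpha})$.

Let $\sigma:C\to O$ send $c$ to the support of $L_Cc$.
For $U$ in $O$, the presheaf $\sigma^*U$ is the subterminal sheaf on $C$ corresponding to $U$.
Hence $L_C\sigma^*=L_O$.
Moreover $M\sigma^*U$ is subterminal with sheafification $U$, so it is contained in $U$.
These inclusions extend by colimits to a natural map $M\sigma^*\to1_{\cP(O)}$.

Take $F$ as in (a) and $G=\sigma^*F$, whose sheafification is terminal.
If $G^{+\alpha}$ were a sheaf, it would be terminal, and $MG\to F\to F^{+\alpha}$ would factor through $M1=1$.
But every global section of $F$ lifts to $MG=M\sigma^*F$, by naturality.
So $0$ and $e_\alpha$ would be homotopic in $F^{+\alpha}$, which is false.
\end{proof}

\begin{rem}
For a limit ordinal $\alpha$, the disjoint union of the sites $O_\beta$, $\beta<\alpha$, has length $\alpha$.
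A trivial topology has length $0$.
So every ordinal is the length of a topology on a poset.
\end{rem}

\begin{rem}
The site of Theorem~\ref{thm:main} is in general not a 1-category, even when $C$ is one, and we do not claim that it is subcanonical.
We do not know a characterization of the topoi which have a site of length one.
\end{rem}

\end{document}
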